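\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bfT}{\boldsymbol T}
\newcommand{\bfR}{\boldsymbol R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dbar}{\overline\partial}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pick kernels on pseudoconvex domains]{Complete Nevanlinna-Pick Kernels on Strongly Pseudoconvex Domains}
\author{Claude}
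\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that every bounded strongly pseudoconvex domain in $\C^d$, $d\ge2$, with Dini continuous boundary curvature has a Drury-Arveson space. Precisely, the holomorphic Sobolev space of order $s$ on such a domain has an equivalent norm with a complete Nevanlinna-Pick kernel if and only if $s\ge d/2$.

If the boundary is only $C^2$, the same is true for all $s\ne d/2$, but there are strongly convex $C^2$ domains on which the critical space has no such norm. The kernels are Laplace transforms of renewal measures of random walks adapted to the boundary. As an application, the Sz.-Nagy-Foias characteristic function and its functional model are extended from the ball to strongly pseudoconvex domains.
\end{abstract}
\maketitle

\section{Introduction}
We collect here the definitions, the earlier work and the geometric tools. The main result is Theorem \ref{main}, and its application to characteristic functions is Theorem \ref{model}.

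\subsection{Besov-Sobolev spaces}
Throughout, $\Omega\subset\C^d$ is a bounded strongly pseudoconvex domain with $C^2$ boundary, $d\ge2$, and $\delta(z)$ is the distance from $z$ to $\partial\Omega$. We call a boundary {\em Dini smooth} if the second derivatives of some defining function have a modulus of continuity $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$. Every $C^{2,\epsilon}$ boundary is Dini smooth.

\begin{definition}
Given $\alpha\in\R$, choose an integer $r\ge1$ with $p=2r+\alpha-d-1>-1$. The space $X_\alpha(\Omega)$ consists of the holomorphic functions on $\Omega$ with
$$\|f\|^2=\sum_{|\gamma|\le r}\int_\Omega|\partial^\gamma f|^2\,\delta^{p}\,dV<\infty .$$
\end{definition}

It is standard that this space does not depend on $r$, and that it is the space of holomorphic functions in the $L^2$ Sobolev space of order $(d+1-\alpha)/2$. On the ball, for $\alpha>0$, it has an equivalent norm with kernel $(1-\la z,w\ra)^{-\alpha}$. The values $\alpha=d+1,\,d,\,1,\,0$ give the Bergman, Hardy, Drury-Arveson and Dirichlet spaces. Functions in $\cO(\overline\Omega)$, that is, holomorphic near $\overline\Omega$, are multipliers of $X_\alpha(\Omega)$. If $\alpha\le1$, then $p\le 2r-2$, and Hardy's inequality gives
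\begin{equation}\label{hardy}
\sum_{1\le|\gamma|\le r}\int_\Omega|\partial^\gamma f|^2\,\delta^{2|\gamma|-2}\,dV\lesssim\|f\|^2,\qquad X_\alpha(\Omega)\subset W^{1,2}(\Omega).
\end{equation}

\subsection{Complete Nevanlinna-Pick kernels}
By the theorem of McCullough, Quiggin, Agler and McCarthy (see \cite[Theorem 4.2]{AMpaper}), an irreducible kernel $k$ is a {\em complete Nevanlinna-Pick} (CNP) kernel if and only if
\begin{equation}\label{cnp}
k(z,w)=\frac{g(z)\overline{g(w)}}{1-B(z,w)},
\end{equation}
where $g$ has no zeros and $B$ is a positive semi-definite kernel with $B(z,z)<1$. One may always take for $g$ a normalized kernel function, so that $g$ belongs to the Hilbert space $H_k$.

\begin{definition}
A Hilbert function space is a complete Pick space if it has an equivalent Hilbert norm whose kernel is an irreducible CNP kernel.
\end{definition}

Bhattacharyya and Jindal \cite{BJ} proved that an admissible unitarily invariant kernel on the ball admits characteristic functions exactly when it is CNP. Model theory for a given CNP kernel on another domain was studied in \cite{BB}. So the question is which natural spaces on other domains have such a kernel.

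On the ball, $X_\alpha$ is a complete Pick space exactly when $\alpha\le1$; see \cite{AHMR3}, which also treats radial weights. The proofs use power series and rotational symmetry. In one variable, Arcozzi, Rochberg and Sawyer \cite{ARS} identified Hardy spaces of planar domains with restrictions of the Drury-Arveson space to curves transversal to the sphere; see also \cite{KMS}. Smooth transversal submanifolds of the ball are covered by the restriction theorems of Beatrous \cite{Be}. However, most strongly pseudoconvex domains have no proper map into a ball that is smooth up to the boundary \cite{Fo}, and the embeddings of Forstneri\v c \cite{Fo} and L\o w \cite{Lo} come with no control of derivatives. Lempert \cite{Le} embedded domains with real analytic boundary in the ball of $\ell^2$. We know of no earlier determination of the complete Pick range on a general strongly pseudoconvex domain, even with $C^\infty$ boundary.

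\subsection{Passing to a convex domain}
Our geometric input is the embedding theorem of Forn\ae ss \cite{F}.

\begin{thm}\label{fornaess}
There are a pseudoconvex neighbourhood $\Omega'$ of $\overline\Omega$, a holomorphic embedding $\iota$ of $\Omega'$ onto a closed submanifold of some $\C^N$, and a bounded strongly convex $C^2$ domain $D\subset\C^N$, such that $\iota^{-1}(D)=\Omega$, $\iota^{-1}(\overline D)=\overline\Omega$, and $\iota$ is transversal to $\partial D$.
\end{thm}

If $\partial\Omega$ is Dini smooth, we may take $\partial D$ to be Dini smooth. Indeed, approximate a defining function of $D$ in $C^2$ by a smooth function $\varrho$. The restriction of $\varrho$ to the $C^{2,\omega}$ manifold $\iota(\partial\Omega)$ is small in $C^2$. Using fixed local $C^{2,\omega}$ retractions and a partition of unity, extend this restriction to a $C^{2,\omega}$ function $\varrho_1$ that is small in $C^2$. Then $\varrho-\varrho_1$ defines a strongly convex domain and vanishes on $\iota(\partial\Omega)$. By transversality, the new domain has all the stated properties.

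We assume $0\in D$ and identify $\C^N$ with $\R^n$, $n=2N$, with $x\cdot\xi=\re\la x,\xi\ra$. Let $\bS$ be the unit sphere, $h(\xi)=\sup_{x\in D}x\cdot\xi$ the support function, and $\nu:\partial D\to\bS$ the outer normal, which is a $C^1$ diffeomorphism. Strong convexity gives
\begin{align}
h(\lambda\theta)-x\cdot\lambda\theta&\asymp\lambda|\theta-\nu(x)|^2&&(x\in\partial D,\ \theta\in\bS,\ \lambda>0),\label{conv1}\\
(\zeta-x)\cdot\nu(\zeta)&\gtrsim\operatorname{dist}(x,\partial D)+|x-\zeta|^2&&(x\in\overline D,\ \zeta\in\partial D).\label{conv2}
\end{align}
Let $\mathcal B_\xi$ be the ball with centre $\xi$ and radius $(1+|\xi|)^{1/2}$. By \eqref{conv1},
\begin{equation}\label{ball}
h(\eta)=x\cdot\eta+O(1)\qquad\text{if } \xi=\lambda\nu(x)\text{ and }\eta\in\mathcal B_\xi .
\end{equation}

Let $\Omega^+$ be a thin outer collar of $\partial\Omega$. For $z\in\overline\Omega\cup\Omega^+$, let $z^*$ be a nearest point of $\partial\Omega$, let $\mathbf n_z$ be the outer normal to $\partial\Omega$ at $z^*$, and put $\theta_z=\nu(\iota z^*)$. These are $C^1$ functions of $z$ near $\partial\Omega$. By transversality,
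\begin{equation}\label{trans}
\la\iota'(z^*)v,\theta_z\ra=c_z\la v,\mathbf n_z\ra\quad(v\in\C^d),\qquad c_z\asymp1,
\end{equation}
and $\operatorname{dist}(\iota z,\partial D)\asymp\delta(z)$.

\subsection{Kernels as Laplace transforms}
Put $e_\xi(w)=\exp(\la w,\xi\ra/2)$ and $\varphi_\xi=e_\xi\circ\iota$. A positive measure $\mu$ on $\R^n$ defines a positive semi-definite kernel
$$\widehat\mu(w,w')=\int e_\xi(w)\overline{e_\xi(w')}\,d\mu(\xi),\qquad\widehat\mu(x,x)=\int e^{x\cdot\xi}\,d\mu(\xi),$$
wherever the integrals converge. Convolution of measures corresponds to multiplication of kernels. Hence $1/(1-\widehat\mu)$ is the transform of the renewal measure $\sum_j\mu^{*j}$. This replaces the coefficient recursion available on the ball. The reference weights are
$$\rho_\alpha(\xi)=(1+|\xi|)^{\alpha-(n+1)/2}e^{-h(\xi)}.$$
Section \ref{PW} identifies $X_\alpha(\Omega)$ with the space of the kernel $\widehat{\rho_\alpha}(\iota z,\iota w)$. Section \ref{Renewal} constructs a renewal measure comparable to $\rho_\alpha$. The form of $\rho_1$ is suggested by the Green function asymptotics of Ney and Spitzer \cite{NS}.

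\section{Representation by exponentials}\label{PW}
The aim of this section is Proposition \ref{pw}. Related Paley-Wiener theorems for Hardy and Bergman spaces of strongly convex domains are due to Lindholm \cite{Li} and Chatterjee \cite{Ch}.

\subsection{A Schur test}
\begin{lemma}\label{schur}
Let $W$ be $\Omega$ or $\Omega^+$, and let $p>-1$. Suppose that a measurable function $E$ on $W\times\bS$ satisfies, with a fixed sign,
$$\re E(z,\theta)\gtrsim\delta(z)+|\theta-\theta_z|^2,\qquad\im E(z,\theta)=\pm\tfrac12\im\la\iota z,\theta\ra .$$
Then
$$\int_\bS\int_0^\infty\Big|\int_Wu(z)e^{-\lambda E(z,\theta)}dV(z)\Big|^2\lambda^{d+p+(n-1)/2}\,d\lambda\,d\theta\lesssim\int_W|u|^2\delta^{-p}\,dV.$$
\end{lemma}

\begin{proof}
The right side dominates $\|u\|_1^2$. So, by Fatou's lemma, we may assume that $u$ vanishes near $\partial\Omega$. Put $q=d+1+p$. After integration in $\lambda$, the left side is a constant times the Hermitian form with kernel
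$$K(z,w)=\int_\bS\big(E(z,\theta)+\overline{E(w,\theta)}\big)^{-q-(n-1)/2}d\theta .$$
The real part of $E(z,\theta)+\overline{E(w,\theta)}$ dominates $\delta(z)$, $\delta(w)$, $|\theta-\theta_z|^2$ and $|\theta-\theta_w|^2$. It also dominates $|z-w|^2$, because $|\theta_z-\theta_w|\asymp|z^*-w^*|$. By \eqref{trans},
$$\im\la\iota z-\iota w,\theta\ra=c_z\im\la z-w,\mathbf n_z\ra+O\big(\delta(z)+|z-w|^2+|\theta-\theta_z|^2\big).$$
Therefore $|E(z,\theta)+\overline{E(w,\theta)}|\gtrsim\mathsf d(z,w)+|\theta-\theta_z|^2$, where
$$\mathsf d(z,w)=\delta(z)+\delta(w)+|z-w|^2+|\im\la z-w,\mathbf n_z\ra| .$$
Integration over $\bS$ gives $|K|\lesssim\mathsf d^{-q}$. For $t\le R$, the set of $w$ with $\mathsf d(z,w)\le R$ and $\delta(w)\le t$ has volume $O(tR^d)$. Summing over dyadic $t\le R$ and dyadic $R\gtrsim\delta(z)$, we get
$$\int_W|K(z,w)|\,\delta(w)^{(p-1)/2}dV(w)\lesssim\delta(z)^{-(p+1)/2}.$$
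Since $|K|$ is symmetric, Schur's test proves the lemma.
\end{proof}

\subsection{A Paley-Wiener theorem}
For $g\in L^2(1/\rho_\alpha)$, let $\mathcal Lg=\int g(\xi)\varphi_\xi\,d\xi$. The range of $\mathcal L$, with the quotient norm, is the Hilbert space with kernel $\widehat{\rho_\alpha}(\iota z,\iota w)$.

\begin{proposition}\label{pw}\leavevmode
\begin{enumerate}
\item For every $\alpha$, the map $\mathcal L:L^2(1/\rho_\alpha)\to X_\alpha(\Omega)$ is bounded.
\item If $\alpha\le1$, it is onto.
\item If $\alpha\le1$ and $f\in\cO(\overline\Omega)$, then $f=\mathcal Lg$ with $\|g\|\lesssim\|f\|$, and the integral converges uniformly to $f$ on a neighbourhood of $\overline\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $|\gamma|\le r$, the function $\partial^\gamma\varphi_\xi$ is $\varphi_\xi$ times a polynomial in $\overline\xi$ of degree at most $r$, with coefficients bounded on $\Omega$. By duality it suffices to show that
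$$\int\Big|\int_\Omega u\varphi_\xi\,dV\Big|^2(1+|\xi|)^{2r}\rho_\alpha(\xi)\,d\xi\lesssim\int_\Omega|u|^2\delta^{-p}dV.$$
The part $|\xi|\le1$ is $O(\|u\|_1^2)$. For the rest, write $\xi=\lambda\theta$ and apply Lemma \ref{schur} with $E=(h(\theta)-\la\iota z,\theta\ra)/2$. Its hypothesis follows from \eqref{conv2}, and the powers of $\lambda$ agree because $2r+\alpha-1=d+p$.

(2) \textbf{An integral formula.} We use a pseudoanalytic extension in the manner of Dyn'kin \cite{Dy}. Let $f\in X_\alpha(\Omega)$. For $\zeta\in\Omega^+$, put $\tilde\zeta=2\zeta^*-\zeta$ and
$$F(\zeta)=\chi(\zeta)\sum_{|\gamma|<r}\partial^\gamma f(\tilde\zeta)\frac{(\zeta-\tilde\zeta)^\gamma}{\gamma!},$$
where the cutoff $\chi$ is $1$ near $\partial\Omega$ and $0$ near the outer edge of the collar. When $\dbar$ is applied, the sum telescopes, and $|\dbar F(\zeta)|\lesssim\delta^{r-1}\sum_{|\gamma|\le r}|\partial^\gamma f(\tilde\zeta)|$. With $p'=d-1-\alpha\ge0$, this gives
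\begin{equation}\label{dyn}
\int_{\Omega^+}|\dbar F|^2\delta^{-p'}dV\lesssim\|f\|^2 .
\end{equation}

Let $\Phi(z,\zeta)=\la\iota\zeta-\iota z,\theta_\zeta\ra$. Fix $z\in\Omega$. By \eqref{conv2} and \eqref{trans}, $\re\Phi>0$ for $\zeta\in\Omega^+$ and for $\zeta$ close to $\partial\Omega$. By Hefer's theorem on $\Omega'$ and Cartan's extension theorem, there are entire functions $H_{ij}$ on $\C^{2N}$ with
$$\iota_i(\zeta)-\iota_i(z)=\sum_j(\zeta_j-z_j)H_{ij}(\iota z,\iota\zeta).$$
Put $\mathsf s=\sum_{i,j}\overline{\theta_{\zeta,i}}H_{ij}(\iota z,\iota\zeta)\,d\zeta_j$. The Cauchy-Fantappi\`e form
$$\Gamma_z=(2\pi i)^{-d}\Phi^{-d}\,\mathsf s\wedge(\dbar_\zeta\mathsf s)^{d-1}$$
is continuous and weakly closed. Integration of $f\Gamma_z$ over the inner surface $\{\delta=\epsilon\}$ gives $f(z)$ for small $\epsilon$; see \cite[Chapter IV]{Ra}. By \eqref{hardy}, the integrals of $|f|$ over these surfaces are bounded, and those of $\sum_{1\le|\gamma|<r}\delta^{|\gamma|}|\partial^\gamma f|$ tend to zero along some sequence $\epsilon\to0$. Along that sequence, the integral of $F\Gamma_z$ over the outer surface $\{\delta=\epsilon\}$ tends to $f(z)$. Stokes' theorem now gives $f(z)=-\int_{\Omega^+}\dbar F\wedge\Gamma_z$. Expanding the entire functions in Taylor series, we obtain
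\begin{equation}\label{cf}
f(z)=\sum_{\gamma\in\mathbb Z_+^N}(\iota z)^\gamma\int_{\Omega^+}\frac{u_\gamma(\zeta)}{\Phi(z,\zeta)^d}\,dV(\zeta),\qquad|u_\gamma|\le C_\gamma|\dbar F|,
\end{equation}
where $\sum C_\gamma R^{|\gamma|}<\infty$ for every $R$.

Let $\mathbf e_j$ be a coordinate vector. Since $\pi\iota_j=\int_0^{2\pi}e^{it}\varphi_{e^{it}\mathbf e_j}dt$, multiplication of $\mathcal Lg$ by $\iota_j$ replaces $g$ by a weighted average of its translates by unit vectors. This is a bounded operation on $L^2(1/\rho_\alpha)$. So it suffices to write $\int u\,\Phi^{-d}dV$ as $\mathcal Lg$ with $\|g\|^2\lesssim\int|u|^2\delta^{-p'}dV$.

\textbf{Spreading the frequencies.} Fix a small $\tau>0$. The function $\xi\mapsto e_\xi(\iota z-\iota\zeta)$ is antiholomorphic. Its value $e^{-t\Phi/2}$ at $t\theta_\zeta$ is therefore its average against the Gaussian with mean $t\theta_\zeta$ and covariance $\tau tI$. Multiply by $t^{d-1}$, integrate over $t>0$, and use $|\lambda\theta-t\theta_\zeta|^2=(\lambda-t)^2+\lambda t|\theta-\theta_\zeta|^2$. With $\xi=\lambda\theta$, the result is
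$$\Phi(z,\zeta)^{-d}=\int\varphi_\xi(z)\,J(\lambda)\,e^{-h(\xi)/2}e^{-\lambda E(\zeta,\theta)}\,d\xi,$$
where
$$E(\zeta,\theta)=\frac{\la\iota\zeta,\theta\ra-h(\theta)}2+\frac{|\theta-\theta_\zeta|^2}{2\tau},\qquad J(\lambda)=C\int_0^\infty t^{d-1-N}e^{-\frac{(\lambda-t)^2}{2\tau t}}dt .$$
By \eqref{conv1} and \eqref{trans}, $\iota\zeta\cdot\theta-h(\theta)\ge c\,\delta(\zeta)-C|\theta-\theta_\zeta|^2$. So $E$ satisfies the hypothesis of Lemma \ref{schur} when $\tau$ is small. Also, $J(\lambda)\lesssim\lambda^{d-N-1/2}$ for $\lambda\ge1$, and $\int_{|\xi|\le1}J(|\xi|)\,d\xi<\infty$. Thus all the integrals converge absolutely for $z\in\Omega$, and $\int u\,\Phi^{-d}dV=\int g\varphi_\xi\,d\xi$ with
$$g(\lambda\theta)=J(\lambda)e^{-h(\lambda\theta)/2}\int_{\Omega^+}u(\zeta)e^{-\lambda E(\zeta,\theta)}dV(\zeta).$$
In $\int_{|\xi|\ge1}|g|^2/\rho_\alpha$, the power of $\lambda$ is
$$(2d-n-1)+\Big(\frac{n+1}2-\alpha\Big)+(n-1)=d+p'+\frac{n-1}2 .$$
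Lemma \ref{schur} gives the required bound for this part. The part of $g$ in $|\xi|\le1$ has $L^1$ norm $O(\|u\|_1)$. Replace it by its convolution with the normalized indicator of the unit ball. By the mean value property this does not change $\mathcal Lg$, and the new part is compactly supported and bounded by $C\|u\|_1$. This proves (2).

(3) Here $|f-F|\le C_f\delta^r$ near $\partial\Omega$. Replace $F$ by $F+\chi_\epsilon(f-F)$, where $\chi_\epsilon=1$ for $\delta\le\epsilon$, $\chi_\epsilon=0$ for $\delta\ge2\epsilon$, and $|\nabla\chi_\epsilon|\lesssim1/\epsilon$. The additional term in \eqref{dyn} is at most $C_f'\int_{\delta<2\epsilon}\delta^p\,dV$, so \eqref{dyn} persists for small $\epsilon$. Now every $u_\gamma$ is supported where $\re E\gtrsim\epsilon$. The construction therefore gives $g\in L^2(e^{c|\xi|}/\rho_\alpha)$ for some $c>0$, since unit translations are bounded on this space too. Hence $\mathcal Lg$ converges uniformly near $\overline\Omega$, and it equals $f$ there by the identity theorem.
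\end{proof}

\section{A random walk adapted to the boundary}\label{Renewal}
This section leads to Theorem \ref{green}. We first realize $\partial D$ exactly as a level set of a Laplace transform.

\subsection{Construction of the step distribution}
Let $\omega>0$ be a bounded nondecreasing modulus of continuity for the second derivatives of $\partial D$. Replacing $\omega(t)$ by $\sup_{s\ge1}s^{-1/4}\omega(st)$, which preserves the Dini condition, we assume that $t^{-1/4}\omega(t)$ is nonincreasing. Fix $a\in(1/2,1]$, {\em where $a=1$ is allowed only if $\omega$ is Dini}. For $\lambda\ge1$, put
$$m(\lambda)=\lambda^{-a}\quad(a<1),\qquad m(\lambda)=\lambda^{-1}\omega(\lambda^{-1/2})\quad(a=1).$$
Then $\lambda^am(\lambda)$ is nonincreasing and $\lambda^{9/8}m(\lambda)$ is nondecreasing. If $a=1$, then $\int_1^\infty m<\infty$. In both cases,
\begin{equation}\label{small}
\lambda^{-1}\omega(\lambda^{-1/2})\int_{\lambda_0}^\lambda m(s)\,ds=o(1)\,m(\lambda).
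\end{equation}
In this subsection, $o(1)$ is a quantity that tends to zero as $\lambda_0\to\infty$, uniformly in $\lambda\ge\lambda_0$ and on $\partial D$.

\begin{proposition}\label{step}
There is a measure $\mu$ on $\R^n$, with density comparable to $m(1+|\xi|)\rho_0(\xi)$, such that $\widehat\mu(x,x)=1$ for all $x\in\partial D$.
\end{proposition}

\begin{proof}
Norms in this proof are supremum norms on $\partial D$.

\textbf{An approximate identity.} Let $\mathrm{II}_x$ be the second fundamental form of $\partial D$, let $\kappa=\det\mathrm{II}$, and put $Q_\zeta(x)=(\zeta-x)\cdot\nu(\zeta)$. Define
$$T_\lambda g(x)=\Big(\frac\lambda{2\pi}\Big)^{(n-1)/2}\int_{\partial D}e^{-\lambda Q_\zeta(x)}g(\zeta)\kappa(\zeta)^{1/2}d\sigma(\zeta).$$
Fix a real polynomial $\mathsf c$ with $\int_1^2\mathsf c=1$ and $\int_1^2\mathsf c(s)s^{-1}ds=\int_1^2\mathsf c(s)s^{-2}ds=0$. Put $R_\lambda=\int_1^2\mathsf c(s)T_{s\lambda}\,ds$.

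For $x,y\in\partial D$, let $v=v(y)$ be the projection of $y-x$ to the tangent space at $x$. Uniformly in $x$, we have $Q_y(x)=\frac12\mathrm{II}_x(v,v)+o(|v|^2)$ as $y\to x$. Let $P$ be a homogeneous polynomial of degree $l$ in $v$ with bounded coefficients. Rescaling and \eqref{conv2} show that $\lambda^{l/2}T_\lambda P(x)$ tends uniformly to the mean of $P$ under the centred Gaussian with covariance $\mathrm{II}_x^{-1}$. Odd moments vanish, and $\mathsf c$ removes the degrees $2$ and $4$. Hence $T_\lambda1=1+o(1)$, and for every $P$ of degree at most $4$,
\begin{equation}\label{poly}
|R_\lambda P(x)-P(0)|\le o(1)\sup_{|v|\le\lambda^{-1/2}}|P(v)|.
\end{equation}
Introduce the seminorms
$$[u]_\lambda=\sup_{x\in\partial D}\ \inf_{\deg P\le4}\ \sup_{y\in\partial D}\frac{|u(y)-P(v(y))|}{(1+\sqrt\lambda\,|y-x|)^5}\le\|u\| .$$
A nearly optimal $P$ is $O(\|u\|)$ on $|v|\le\lambda^{-1/2}$. So \eqref{poly} and \eqref{conv2} give
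\begin{equation}\label{approx}
\|u-R_\lambda u\|\le C[u]_\lambda+o(1)\|u\|.
\end{equation}

\textbf{Claim}: For $\lambda_0\le s\le\lambda$,
\begin{equation}\label{flat}
[T_sg]_\lambda\le C\|g\|\Big((s/\lambda)^{5/2}+(s/\lambda)\,\omega(\lambda^{-1/2})\Big).
\end{equation}

To see this, note that $T_sg$ is defined on all of $\R^n$. Suppose $|y-x|\le s^{-1/2}$, and put $\tilde y(v)=x+v-\frac12\mathrm{II}_x(v,v)\nu(x)$. Then $|y-\tilde y|\lesssim|v|^2\omega(|v|)\lesssim1/s$, and $|\nabla T_sg|\lesssim s\|g\|$ on the segment from $y$ to $\tilde y$. For $|v|\le s^{-1/2}$, the quadratic polynomial $Q_\zeta(\tilde y(v))$ is at least $c|\zeta-x|^2-C/s$. Its gradient is $O(|\zeta-x|+s^{-1/2})$ and its Hessian is bounded. So the derivatives of order $l\le5$ of $T_sg(\tilde y(v))$ are $O(s^{l/2}\|g\|)$. If $P$ is its Taylor polynomial of degree $4$, then
$$|T_sg(y)-P(v)|\lesssim\|g\|\Big((\sqrt s\,|y-x|)^5+s|y-x|^2\omega(|y-x|)\Big).$$
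For $|y-x|>s^{-1/2}$, the same inequality follows from the bounds on $T_sg$ and on the coefficients of $P$. Since $\omega(t)\le(1+\sqrt\lambda\,t)\,\omega(\lambda^{-1/2})$, the claim follows. The same argument gives
$$[e^{|x|^2/2}]_\lambda\lesssim\lambda^{-5/2}+\lambda^{-1}\omega(\lambda^{-1/2})\lesssim m(\lambda).$$

\textbf{The first error.} Let $\epsilon=\lambda_0^{-1}+\sup_{s\ge\lambda_0}\|T_s1-1\|=o(1)$ and $\eta=\epsilon\, m(\lambda_0)$. Put
$$u(x)=\eta e^{|x|^2/2}+\int_{\lambda_0}^\infty(T_s1(x)-1)\,m(s)\frac{ds}s .$$
We have $\int_\lambda^\infty m(s)\,ds/s\lesssim m(\lambda)$. For $s\le\lambda$, we have $m(s)\le(\lambda/s)^{9/8}m(\lambda)$, and \eqref{flat} together with $[T_s1-1]_\lambda\le\epsilon$ gives
$$[T_s1-1]_\lambda\lesssim\epsilon^{1/5}(s/\lambda)^2+(s/\lambda)\,\omega(\lambda^{-1/2}).$$
Integrating and using \eqref{small}, we get
\begin{equation}\label{err}
\|u\|=o(1)\,m(\lambda_0),\qquad[u]_\lambda=o(1)\,m(\lambda).
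\end{equation}

\textbf{Removing the error.} For $A>2$, put $\lambda_j=A^j\lambda_0$, $m_j=m(\lambda_j)$ and
$$g_j=u-\sum_{i<j}R_{\lambda_i}g_i,\qquad\text{so that}\quad g_{j+1}=g_j-R_{\lambda_j}g_j .$$
Let $\tau=1/(16\max_{[1,2]}|\mathsf c|)$. We show by induction that $\|g_j\|\le\tau m_j$, provided that first $A$ and then $\lambda_0$ are chosen large. The case $j=0$ is \eqref{err}. Assume the bound up to $j$. By \eqref{approx}, \eqref{flat} and \eqref{err},
$$\|g_{j+1}\|\le o(1)m_j+C\tau\sum_{i<j}m_iA^{-5(j-i)/2}+C\tau\lambda_j^{-1}\omega(\lambda_j^{-1/2})\sum_{i<j}\lambda_im_i,$$
with $C$ independent of $A$ and $\lambda_0$. The last term is $o(1)m_j$ by \eqref{small}. Since $m_i\le A^{9(j+1-i)/8}m_{j+1}$, we obtain
$$\|g_{j+1}\|\le\big(CA^{-1/4}\tau+o(1)A^{9/8}\big)m_{j+1}\le\tau m_{j+1}.$$

In particular, $u=\sum_jR_{\lambda_j}g_j$ on $\partial D$. This can be rewritten as
$$\eta e^{|x|^2/2}+\int_{\lambda_0}^\infty T_\lambda w_\lambda(x)\,m(\lambda)\frac{d\lambda}\lambda=\int_{\lambda_0}^\infty m(\lambda)\frac{d\lambda}\lambda\qquad(x\in\partial D).$$
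Here $w_\lambda=1-(\lambda/\lambda_j)\,\mathsf c(\lambda/\lambda_j)\,g_j/m(\lambda)$ for $\lambda\in[\lambda_j,2\lambda_j]$, and $w_\lambda=1$ for all other $\lambda$. The choice of $\tau$ ensures that $1/2\le w_\lambda\le3/2$. Substitute $\xi=\lambda\nu(\zeta)$, so that $d\xi=\lambda^{n-1}\kappa\,d\lambda\,d\sigma$ and $\lambda Q_\zeta(x)=h(\xi)-x\cdot\xi$. The integral on the left becomes the Laplace transform of a density comparable to $m(|\xi|)\rho_0(\xi)$ on $|\xi|\ge\lambda_0$. The first term is the Laplace transform of $\eta$ times the standard Gaussian. Dividing the sum of these measures by the constant on the right gives $\mu$.
\end{proof}

By strict convexity of the Laplace transform, $\widehat\mu(x,x)<1$ on $D$.

\subsection{The renewal measure}
\begin{thm}\label{green}
Let $\alpha<1$, or let $\alpha=1$ and $\partial D$ be Dini smooth. There are a positive measure $\mu$ with $\widehat\mu(x,x)<1$ on $D$, and a number $\beta\in[0,1]$, such that $G=\sum_{j\ge0}(j+1)^{\beta-1}\mu^{*j}$ satisfies
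\begin{equation}\label{G}
dG\gtrsim\rho_\alpha\,d\xi\qquad\text{and}\qquad\int_{\mathcal B_\xi}e^h\,dG\lesssim(1+|\xi|)^{\alpha-1/2}\quad(\xi\in\R^n).
\end{equation}
\end{thm}

\begin{proof}
First let $\alpha<0$. By \eqref{conv1} and convexity, $\widehat{\rho_\alpha}(x,x)$ is bounded on $\overline D$. If $\xi=\lambda\nu(x)$ and $|\xi-\eta|\ge\lambda/2$, then $\rho_\alpha(\xi-\eta)\lesssim\rho_\alpha(\xi)e^{x\cdot\eta}$. By symmetry between $\eta$ and $\xi-\eta$, this gives $\rho_\alpha*\rho_\alpha\lesssim\rho_\alpha$. So we may take $\beta=1$ and let $\mu$ be a small multiple of $\rho_\alpha\,d\xi$.

If $\alpha=1$, put $a=\beta=1$. If $0\le\alpha<1$, choose $a$ with $\max(\alpha,1/2)<a<1$ and put $\beta=\alpha/a$. Take $\mu$ from Proposition \ref{step}. The measure $G$ is finite and dominates $\mu/2$. Hence we need only consider $\xi=\lambda\nu(x)$ with $\lambda$ large. All estimates below are uniform in $x\in\partial D$.

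\textbf{The tilted walk.} Write $\nu=\nu(x)$. Let $S_j=X_1+\dots+X_j$ be the random walk whose step $X$ has the probability law $e^{x\cdot\eta}d\mu(\eta)$. Then $S_j$ has law $e^{x\cdot\eta}d\mu^{*j}(\eta)$, with a continuous density $f_j$ for $j\ge2$. A prime denotes the component orthogonal to $\nu$. Put $Y=X\cdot\nu$ and $y_j=S_j\cdot\nu$, and let $p$ be the density of $Y$. Integration with \eqref{conv1} gives, for $t\ge1$,
\begin{equation}\label{tails}
\bP(|X|\in dt)\lesssim\frac{m(t)}t\,dt,\qquad\bE\big(|X'|^2;|X|\in dt\big)\lesssim m(t)\,dt,\qquad p(t)\asymp\frac{m(t)}t,
\end{equation}
and $p(t)\lesssim e^{-c|t|}$ for $t\le1$.

The vector $\bE(X';|X|\le t)$ is the tangential gradient at $x$ of $\int_{|\eta|\le t}e^{x\cdot\eta}d\mu$. As $t\to\infty$, these functions tend to $1$ on $\partial D$. Their tangential gradients converge uniformly, by \eqref{tails} and $a>1/2$. Hence
\begin{equation}\label{mean}
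\bE X'=0 .
\end{equation}
There is also a small $s_0>0$ such that
\begin{equation}\label{gap}
1-\bE e^{-sY}\gtrsim s^a\qquad(0<s\le s_0).
\end{equation}
For $a<1$, the left side is at least $c\,\bP(Y>1/s)-Cs$. For $a=1$, note that $\bE e^{-sY}$ is the value of the convex function $w\mapsto\widehat\mu(w,w)$ at the point $x-s\nu\in(1-cs)\overline D$, and that $\widehat\mu(0,0)<1$.

Put $U_\beta=\sum_j(j+1)^{\beta-1}p^{*j}$ and $U=U_1$. By \eqref{gap}, $\int e^{-st}dU(t)\lesssim s^{-a}$. Stopping at the first visit to an interval $I$ gives
\begin{equation}\label{interval}
U(I)\le U([-|I|,|I|])\lesssim|I|^a\qquad(|I|\ge1).
\end{equation}
In view of \eqref{ball}, it remains to prove that
\begin{equation}\label{goal}
U_\beta([\lambda-2\sqrt\lambda,\lambda+2\sqrt\lambda])\lesssim\lambda^{\alpha-1/2},\qquad\sum_{j\ge2}(j+1)^{\beta-1}f_j(\lambda\nu)\gtrsim\lambda^{\alpha-(n+1)/2}.
\end{equation}

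\textbf{The upper bound.} For $a=1$, this is \eqref{interval}. Let $a<1$. Put $M_+(t)=1_{t\ge0}\bP(Y>t)$ and $M_-(t)=1_{t<0}\bP(Y\le t)$. Telescoping gives $U*M_+=1_{[0,\infty)}+U*M_-$. Since $M_-$ decays exponentially, the bounds on $U$ give $(U*M_+)(t)\lesssim\min(1,e^{s_0t})$.

By \eqref{tails}, $tp(t)\le CM_+(t)$ for all real $t$. Also $t\,p^{*j}(t)=j\,(p^{*(j-1)}*(tp))(t)$. For large $t$, the densities of $U_0$ and $U_1$ therefore satisfy
\begin{align*}
t\,U_0(t)&\lesssim(U*M_+)(t)\lesssim1,\\
t\,U_1(t)&\lesssim(U*U*M_+)(t)\lesssim\int e^{(t-y)/t}dU(y)\lesssim t^a .
\end{align*}
By H\"older's inequality, $U_\beta(t)\le U_0(t)^{1-\beta}U_1(t)^\beta\lesssim t^{\alpha-1}$, as required.

\textbf{The lower bound for $a<1$.} Here one large step suffices. Let $\hat X=X1_{|X|\le\lambda/4}$. By \eqref{tails} and \eqref{mean},
$$\bP(X\ne\hat X)\lesssim\lambda^{-a},\qquad\bE|\hat X|+\bE|\hat X'|^2\lesssim\lambda^{1-a},\qquad|\bE\hat X'|\lesssim\lambda^{1/2-a}.$$
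Let $2\le j\le\epsilon\lambda^a$, with $\epsilon$ small and fixed. By Markov's inequality, with probability at least $1/2$ the first $j-1$ steps have length at most $\lambda/4$, $|S_{j-1}|\le\lambda/2$ and $|S_{j-1}'|\le\sqrt\lambda$. On this event, $\lambda\nu-S_{j-1}$ has length at least $\lambda/2$, and by \eqref{conv1} the density of $X$ there is at least $c\lambda^{-a-(n+1)/2}$. The $j$ possible positions of the unique large step give disjoint events. So $f_j(\lambda\nu)\gtrsim j\lambda^{-a-(n+1)/2}$. Summing over these $j$ proves the second part of \eqref{goal}.

\textbf{The lower bound for $a=1$.} Now $\bE|X|$ and $\bE|X'|^2$ are bounded, by the Dini condition. The law of $X$ dominates $q$ times the standard Gaussian, for a fixed $q>0$. So we can write $X_i=\tilde X_i+\chi_iW_i$, where $\chi_i$ is Bernoulli with mean $q$, and $W_i$ is a standard Gaussian independent of $(\tilde X_i,\chi_i)$. Put $K_j=\sum_{i\le j}\chi_i$ and $\tilde S_j=\sum_{i\le j}\tilde X_i$. Conditionally on all $(\tilde X_i,\chi_i)$, the vector $S_j$ is Gaussian with mean $\tilde S_j$ and covariance $K_jI$.

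Let $j_1=\lceil\epsilon\lambda\rceil$ and $j_2=\lceil\lambda/\epsilon\rceil$. For $j_1\le j\le j_2$, let $\mathcal A_j$ be the event
$$K_j\ge q\epsilon\lambda/2,\qquad|S_j-\tilde S_j|\le C_1\sqrt\lambda,\qquad|S_j'|\le C_1\sqrt\lambda .$$
The conditional Gaussian density gives
\begin{equation}\label{gauss}
f_j(\lambda\nu)\gtrsim\lambda^{-n/2}\,\bP\big(\mathcal A_j,\ |y_j-\lambda|\le\sqrt\lambda\big),
\end{equation}
with a constant depending on $\epsilon$ and $C_1$.

We have $\bP(y_{j_1}\ge\lambda)\lesssim\epsilon$, and $\bP(y_{j_2}\le2\lambda)\le e^{2-c/\epsilon}$ by \eqref{gap} with $s=1/\lambda$. Apply Chebyshev's inequality to $K_{j_1}$, and Kolmogorov's maximal inequality to the martingales $S_j-\tilde S_j$ and $S_j'$. If $\epsilon$ is small, and then $C_1$ and $\lambda$ are large, it follows that with probability at least $1/2$ all the $\mathcal A_j$ hold, $y_{j_1}<\lambda$ and $y_{j_2}>2\lambda$. On this event the upward steps of $y_j$ cover $I=[\lambda,\lambda+\sqrt\lambda]$. Since $\mathcal A_j$ is independent of $X_{j+1}$,
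$$\frac{\sqrt\lambda}2\le\sum_{j_1\le j<j_2}\bE\big(1_{\mathcal A_j}\,\ell(y_j)\big),\qquad\ell(t)=\bE\,\big|I\cap[t,t+Y^+]\big| .$$
The function $\ell$ is at most $\bE|Y|$, and it vanishes for $t>\lambda+\sqrt\lambda$. For $t<\lambda-\sqrt\lambda$, it is at most $\sqrt\lambda\,\bP(Y>\lambda-t)$. By \eqref{tails} and \eqref{interval}, this last range contributes at most $C\sqrt\lambda\int_{\sqrt\lambda-1}^\infty m=o(\sqrt\lambda)$. Therefore
$$\sum_j\bP\big(\mathcal A_j,\ |y_j-\lambda|\le\sqrt\lambda\big)\gtrsim\sqrt\lambda .$$
With \eqref{gauss}, this gives $\sum_jf_j(\lambda\nu)\gtrsim\lambda^{1-(n+1)/2}$ and finishes the proof.
\end{proof}

\section{A characterization of the complete Pick spaces in the scale}
We can now state and prove the main result.

\begin{thm}\label{main}
Let $\Omega\subset\C^d$, $d\ge2$, be a bounded strongly pseudoconvex domain with $C^2$ boundary.
\begin{enumerate}
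\item If $\alpha<1$, then $X_\alpha(\Omega)$ is a complete Pick space.
\item If $\partial\Omega$ is Dini smooth, then $X_1(\Omega)$ is a complete Pick space.
\item If $\alpha>1$, then $X_\alpha(\Omega)$ is not a complete Pick space.
\item For every $d\ge2$, there is a strongly convex Reinhardt domain with $C^2$ boundary whose space $X_1$ is not a complete Pick space.
\end{enumerate}
\end{thm}

\subsection{Sufficiency}
\begin{proof}[Proof of (1) and (2)]
Take $\mu$, $\beta$ and $G$ from Theorem \ref{green}, and put $k(z,w)=\widehat G(\iota z,\iota w)$. The sequence $(j+1)^{\beta-1}$ is log-convex. By Kaluza's lemma \cite[Lemma 7.38]{AM}, there are $b_j\ge0$ with
$$\sum_{j\ge0}(j+1)^{\beta-1}t^j=\Big(1-\sum_{j\ge1}b_jt^j\Big)^{-1}\qquad(|t|<1).$$
With $\mu_\sharp=\sum_{j\ge1}b_j\mu^{*j}$, we get
\begin{equation}\label{k}
G=\sum_{j\ge0}\mu_\sharp^{*j},\qquad k=\frac1{1-B},\qquad B(z,w)=\int\varphi_\xi(z)\overline{\varphi_\xi(w)}\,d\mu_\sharp(\xi).
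\end{equation}
So $k$ has the form \eqref{cnp}.

Let $\psi(\xi)=\sum_ic_i\varphi_\xi(z_i)$ be a finite sum with $z_i\in\Omega$. Given $\xi=\lambda\nu(x)$, apply the sub-mean value inequality to the antiholomorphic function $\eta\mapsto\psi(\eta)/e_\eta(x)$. By \eqref{ball},
$$|\psi(\xi)|^2e^{-h(\xi)}\lesssim(1+|\xi|)^{-n/2}\int_{\mathcal B_\xi}|\psi|^2e^{-h}\,d\eta .$$
Integrate this against $e^hdG$. For fixed $\eta$, the set of $\xi$ with $\eta\in\mathcal B_\xi$ is covered by boundedly many balls $\mathcal B_{\xi'}$ with $1+|\xi'|\asymp1+|\eta|$. So Fubini's theorem and the second part of \eqref{G} give $\int|\psi|^2dG\lesssim\int|\psi|^2\rho_\alpha\,d\xi$. The reverse inequality is the first part of \eqref{G}.

Thus each of the kernels $k$ and $\widehat{\rho_\alpha}(\iota z,\iota w)$ dominates a positive multiple of the other. By Proposition \ref{pw} and the open mapping theorem, $H_k=X_\alpha(\Omega)$ with equivalent norms. Finally, $k$ is irreducible, because it has no zeros and $H_k$ contains the polynomials.
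\end{proof}

\subsection{Necessity of the restriction on the exponent}
Suppose that $\alpha>0$ and that $X_\alpha(\Omega)$ has an equivalent norm with kernel \eqref{cnp}, where $g\in X_\alpha(\Omega)$. By Proposition \ref{pw}(1),
$$k(z,z)\gtrsim\widehat{\rho_\alpha}(\iota z,\iota z)\gtrsim\delta(z)^{-\alpha}.$$
The last inequality comes from the region $\lambda\asymp1/\delta(z)$, $|\theta-\theta_z|^2\le\delta(z)$. Hence
\begin{equation}\label{nec}
1-B(z,z)\lesssim\delta(z)^\alpha|g(z)|^2 .
\end{equation}

\begin{proof}[Proof of (3)]
The function $1-B(z,z)$ is positive and superharmonic, so it is at least $c\,\delta(z)$ by Hopf's lemma. If $\alpha>1$, then \eqref{nec} shows that $1/g$ tends to zero at $\partial\Omega$. This contradicts the maximum principle.
\end{proof}

\subsection{Necessity of a regularity condition}
Write $z=(z_1,z')\in\C\times\C^{d-1}$. For a real function $\psi\in C_c^2(-\infty,0)$ with small $C^2$ norm, the domain
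$$\Omega_\psi=\big\{z:|z'|^2<(1-|z_1|^2)\exp\psi(\log|z_1|^2)\big\}$$
is a strongly convex Reinhardt domain with $C^2$ boundary. Let $\nabla_t^3$ denote the third forward difference with step $t$.

\begin{proposition}\label{besov}
If $X_1(\Omega_\psi)$ is a complete Pick space, then for every compact interval $J\subset(-\infty,0)$ there is a $t_0>0$ with
$$\int_0^{t_0}\int_J|\nabla_t^3\psi(x)|\,dx\,\frac{dt}{t^3}<\infty .$$
\end{proposition}

\begin{proof}
Put $\phi(x)=\log(1-e^x)+\psi(x)$, so that the boundary is given by $\log|z'|^2=\phi(\log|z_1|^2)$. It suffices to prove the estimate for $\phi$. Fix a compact interval $I\subset(-\infty,0)$ containing $J$ in its interior.

Average $B$ over the symmetry group $U(1)\times U(d-1)$. The averaged kernel is positive semi-definite, so its diagonal is
$$\sum_{i,j\ge0}c_{ij}|z_1|^{2i}|z'|^{2j}<1,\qquad c_{ij}\ge0 .$$
Put $w_{ij}(x)=c_{ij}e^{ix+j\phi(x)}$. By \eqref{hardy}, $g\in W^{1,2}$, so the integrals of $|g|^2$ over the surfaces $e^{-s/2}\partial\Omega_\psi$ are bounded. Hence \eqref{nec} gives
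$$0\le\int_I\Big(1-\sum w_{ij}(x)e^{-(i+j)s}\Big)dx\lesssim s,$$
with a nonnegative integrand. Letting $s\to0$, we obtain
\begin{equation}\label{sum}
\sum w_{ij}=1\ \text{ a.e.\ on }I,\qquad\sum(1+i+j)\int_Iw_{ij}<\infty .
\end{equation}
Some $c_{ij}$ with $j\ge1$ is nonzero, since otherwise the averaged diagonal would equal $1$ at interior points $(z_1,0)$.

Let $x\in J$ and let $t$ be small. Let $q$ be the quadratic polynomial interpolating $\phi$ at $x$, $x+t$ and $x+2t$. On $[x,x+3t]$ we have $|\phi-q|\lesssim t^2$, $|\phi'-q'|\lesssim t$ and $|q''|\lesssim1$. Also, $\phi-q$ takes the value $\nabla_t^3\phi(x)$ at $x+3t$.

Consider one term $w=w_{ij}$. Put $L=1+i+j$, $\ell(y)=iy+j\phi(y)$ and $\tilde w(y)=c_{ij}e^{iy+jq(y)}$. Then
\begin{equation}\label{diff}
\nabla_t^3w(x)=\nabla_t^3\tilde w(x)+w(x+3t)\big(1-e^{-j\nabla_t^3\phi(x)}\big).
\end{equation}
Suppose that $Lt^2\le1$. For $y\in[x,x+3t]$ and a small fixed $\epsilon_0$,
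$$|\tilde w'''(y)|\lesssim\big(|\ell'(y)|+\sqrt L\big)^3w(y)\lesssim L^2\int_{|s|\le\epsilon_0/\sqrt L}w(y+s)\,ds .$$
The second inequality holds because $|\ell''|\lesssim L$, so that $w(y+s)\gtrsim w(y)e^{\ell'(y)s}$ in the integral. It follows that
$$\int_J|\nabla_t^3\tilde w(x)|\,dx\lesssim t^3L^{3/2}\int_Iw .$$

Now sum \eqref{diff} over the terms with $Lt^2\le1$. The last summands of \eqref{diff} all have the sign of $\nabla_t^3\phi(x)$, so they cannot cancel. For small $t$, one fixed term with $j\ge1$ already has size at least $c|\nabla_t^3\phi(x)|$. On the other hand, the sum of $\nabla_t^3w(x)$ over all terms vanishes for almost every $x$, by \eqref{sum}. For the terms with $Lt^2>1$, we use $\int_J|\nabla_t^3w|\le8\int_Iw$. Altogether,
$$\int_J|\nabla_t^3\phi|\,dx\lesssim\sum_{i,j}\min(1,t^3L^{3/2})\int_Iw_{ij}.$$
Since $\int_0^\infty\min(1,t^3L^{3/2})\,t^{-3}dt\lesssim L$, the result follows from \eqref{sum}.
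\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
By a theorem of Banach \cite[Chapter XII, \S7]{Zy}, the Fourier coefficients of a real continuous function on a lacunary set can be any square summable sequence. Integrating such a function of mean zero twice, we get a real $2\pi$-periodic $C^2$ function $\psi_1$ whose Fourier coefficient at $2^l$ has modulus $4^{-l}/l$ for $l\ge1$. Let $\psi$ be a small multiple of $\psi_1$ near $J=[-3\pi,-\pi]$, cut off smoothly. For $2^{-l}\le t\le2^{1-l}$, the Fourier coefficient at $2^l$ shows that $\int_J|\nabla_t^3\psi_1|\gtrsim4^{-l}/l$. So the integral in Proposition \ref{besov} diverges like $\sum1/l$, and $X_1(\Omega_\psi)$ is not a complete Pick space.
\end{proof}

\section{The characteristic function}
Assume the hypothesis of part (1) or (2) of Theorem \ref{main}, and let $k$ be the kernel \eqref{k}. We extend to $\Omega$ the theory of pure $1/k$-contractions given for the ball in \cite{BJ}. Hilbert spaces are separable, and $f(\bfT)$ denotes the Taylor functional calculus.

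\begin{definition}
Let $\bfT$ be a commuting $d$-tuple on $\cH$ with Taylor spectrum in $\overline\Omega$. Put
$$\Psi_{\bfT}(A)=\int\varphi_\xi(\bfT)A\,\varphi_\xi(\bfT)^*\,d\mu_\sharp(\xi).$$
We call $\bfT$ a $1/k$-contraction if this integral converges weakly for $A=I$ and $\Psi_{\bfT}(I)\le I$. It is pure if, in addition, $\Psi_{\bfT}^j(I)\to0$ strongly. We write $\Delta_{\bfT}=(I-\Psi_{\bfT}(I))^{1/2}$ and $\cD_{\bfT}=\overline{\rm Ran}\,\Delta_{\bfT}$.
\end{definition}

\begin{thm}\label{model}
Let $\bfT$ be a pure $1/k$-contraction.
\begin{enumerate}
\item There is an isometry $V_{\bfT}:\cH\to H_k\otimes\cD_{\bfT}$ such that $V_{\bfT}^*(f\otimes y)=f(\bfT)\Delta_{\bfT}y$ for $f\in\cO(\overline\Omega)$ and $y\in\cD_{\bfT}$.
\item There are a Hilbert space $\cE$ and a multiplier $\Theta_{\bfT}$ from $H_k\otimes\cE$ to $H_k\otimes\cD_{\bfT}$, a characteristic function of $\bfT$, with
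$$V_{\bfT}V_{\bfT}^*+M_{\Theta_{\bfT}}M_{\Theta_{\bfT}}^*=I .$$
The tuple $\bfT$ is unitarily equivalent to the compression of $M_z\otimes I$ to $({\rm Ran}\,M_{\Theta_{\bfT}})^\perp$.
\item Another pure $1/k$-contraction $\bfR$ is unitarily equivalent to $\bfT$ if and only if there is a unitary $\tau:\cD_{\bfT}\to\cD_{\bfR}$ with
$$\tau\,\Theta_{\bfT}(z)\Theta_{\bfT}(w)^*\tau^*=\Theta_{\bfR}(z)\Theta_{\bfR}(w)^*\qquad(z,w\in\Omega).$$
\end{enumerate}
\end{thm}

\begin{proof}
(1) We have $\sum_{j<J}\Psi_{\bfT}^j(\Delta_{\bfT}^2)=I-\Psi_{\bfT}^J(I)$. By purity and \eqref{k},
\begin{equation}\label{iso}
\int\|\Delta_{\bfT}\varphi_\xi(\bfT)^*x\|^2\,dG(\xi)=\|x\|^2\qquad(x\in\cH).
\end{equation}
Fix $x\in\cH$. For $y\in\cD_{\bfT}$, define $u_y(f)=\la f(\bfT)\Delta_{\bfT}y,x\ra$ on $\cO(\overline\Omega)$. By \eqref{iso} and \eqref{G}, the function $\xi\mapsto u_y(\varphi_\xi)$ belongs to $L^2(\rho_\alpha)$. Write $f=\mathcal Lg$ as in Proposition \ref{pw}(3). Continuity of the functional calculus gives
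$$|u_y(f)|=\Big|\int g(\xi)u_y(\varphi_\xi)\,d\xi\Big|\lesssim\|f\|\,\|x\|\,\|y\| .$$
The functions $\mathcal Lg$ with compactly supported $g$ are dense in $H_k$, so $\cO(\overline\Omega)$ is dense. Thus $u_y=\la\,\cdot\,,v_y\ra$ for a unique $v_y\in H_k$.

Every $v\in H_k$ satisfies $\|v\|^2=\int|\la\varphi_\xi,v\ra|^2dG(\xi)$. For finite sums of kernel functions this is the definition of $k$, and it extends by density. Put $V_{\bfT}x=\sum_yv_y\otimes y$, where $y$ runs over an orthonormal basis of $\cD_{\bfT}$. By \eqref{iso}, $V_{\bfT}$ is an isometry, and its adjoint is as stated.

(2) By (1), $V_{\bfT}^*(M_f\otimes I)=f(\bfT)V_{\bfT}^*$ for $f\in\cO(\overline\Omega)$. So the range of $P=I-V_{\bfT}V_{\bfT}^*$ is invariant under each $M_\xi=M_{\varphi_\xi}\otimes I$. The remaining argument is that of McCullough and Trent \cite{MT}. Since $(1-B)k=1$, we have $\int M_\xi M_\xi^*\,d\mu_\sharp\le I$. Hence
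$$\int M_\xi PM_\xi^*\,d\mu_\sharp\le P\Big(\int M_\xi M_\xi^*\,d\mu_\sharp\Big)P\le P .$$
Let $k_P$ be the reproducing kernel of the range of $P$. Testing the last inequality on kernel functions shows that $(1-B)k_P$ is positive semi-definite. Factor it as $\Theta_{\bfT}(z)\Theta_{\bfT}(w)^*$. Then $k\,\Theta_{\bfT}\Theta_{\bfT}^*=k_P\le kI$, so $\Theta_{\bfT}$ is a contractive multiplier with $M_{\Theta_{\bfT}}M_{\Theta_{\bfT}}^*=P$. The intertwining relation gives the model.

(3) The condition says that $I\otimes\tau$ maps the range of $V_{\bfT}$ onto that of $V_{\bfR}$. By (2), this implies unitary equivalence. Conversely, a unitary intertwining $\bfT$ and $\bfR$ intertwines $\Delta_{\bfT}$ and $\Delta_{\bfR}$. By (1), its restriction to $\cD_{\bfT}$ serves as $\tau$.
\end{proof}

\begin{remark}
In cases (3) and (4) of Theorem \ref{main}, no equivalent norm supports such a theory. Indeed, let $k$ be the kernel of an equivalent norm, and suppose that the projection onto $\{f:f(z_0)=0\}$ is $M_\Theta M_\Theta^*$. Then $k(z,w)(1-\Theta(z)\Theta(w)^*)=g(z)\overline{g(w)}$, where $g$ is the normalized kernel function at $z_0$. Since $\Theta(z_0)=0$, the maximum principle gives $\|\Theta(z)\|<1$. So $k$ would have the form \eqref{cnp}.
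\end{remark}

\section*{Epilogue}
For the kernel \eqref{k}, the function $B(\cdot,z_0)$ is a multiplier of norm less than one. So $k(\cdot,z_0)$ is an invertible multiplier, and $k$ can be normalized at $z_0$ without changing the space. The general theory of complete Pick spaces therefore applies. Under the hypothesis of Theorem \ref{main}(1) or (2), it gives the following.
\begin{enumerate}
\item A sequence $(z_j)$ in $\Omega$ is interpolating for the multiplier algebra of $X_\alpha(\Omega)$ if and only if it is weakly separated and the measure with mass $1/k(z_j,z_j)$ at $z_j$ is a Carleson measure \cite{AHMR2}.
\item Every function in $X_\alpha(\Omega)$ is a quotient of two multipliers with cyclic denominator \cite{AHMR1}.
\item Every function in the weak product $X_\alpha(\Omega)\odot X_\alpha(\Omega)$ is a product of two functions in $X_\alpha(\Omega)$ \cite{JM,Ha}.
\end{enumerate}
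We have not determined the exact boundary regularity, between $C^2$ and Dini smoothness, at which $X_1(\Omega)$ becomes a complete Pick space. Weakly pseudoconvex domains also remain open.

\end{document}
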